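\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\Aut{\mathrm{Aut}}
\def\C{\mathcal C}
\def\XX{\mathfrak X}
\def\YY{\mathfrak Y}

\title{Small rigid sets in curve complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramayona and Leininger found a finite rigid set in every curve complex, with a number of curves that is quadratic in the complexity $\xi$ of the surface. We prove that $2\xi+4$ curves suffice and that more than $3\xi/2$ are necessary. We also remove the hypothesis of local injectivity. On a surface of genus $g$ with $n$ punctures, the smallest set that is rigid for all edge-preserving maps has between $6g+2n-5$ and $6g+3n+77$ curves. For fixed $n$, this determines its size up to an additive constant.
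\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a connected orientable surface of genus $g$ with $n$ punctures, whose complexity $\xi=\xi(S)=3g-3+n$ is at least $2$. The curve complex $\C(S)$ is the flag complex with a vertex for each isotopy class of essential simple closed curves, and an edge for each pair of classes that can be made disjoint. By work of Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo \cite{Luo}, its automorphisms all come from homeomorphisms, unless $S=S_{1,2}$. Shackleton \cite{Shackleton} extended this to locally injective simplicial self-maps. Hern\'andez Hern\'andez \cite{H1,H2} and Irmak \cite{I1,I2} extended it to {\em edge-preserving} self-maps, which are only required to send adjacent vertices to adjacent vertices.

Call a finite set $\XX$ of curves {\em rigid} if its pointwise stabilizer in $\Aut(\C(S))$ is finite and every locally injective simplicial map $\XX\to\C(S)$ extends to an automorphism. Call it {\em edge-rigid} if the same holds for all edge-preserving maps, which is a stronger condition. Write $r(S)$ and $r_e(S)$ for the least number of curves in a rigid set and in an edge-rigid set.

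Aramayona and Leininger \cite{AL} proved that rigid sets exist, and later that they exhaust $\C(S)$ \cite{AL2}. Their sets have on the order of $\xi^2$ curves, and they observed that $r(S_{g,0})\ge 3g-2$. We know of no better earlier bounds. The papers on edge-preserving maps concern the entire curve graph, and give no estimate for $r_e(S)$. Our main result is:

\begin{theorem}\label{T:edge}
We have
\[ 6g+2n-5\;\le\; r_e(S)\;\le\; 6g+3n+77. \]
If $\xi(S)\ge4$, the set $\XX$ giving the upper bound has a further property: whenever $\xi(S')=\xi(S)$, every edge-preserving map $\XX\to\C(S')$ is induced by a homeomorphism $S\to S'$.
\end{theorem}

In particular, $r_e(S)=6g+O(1)$ for closed surfaces, and for any fixed number of punctures. In the original setting of \cite{AL} we obtain:

\begin{theorem}\label{T:inj}
We have
\[ \lfloor 3(\xi+1)/2\rfloor\;\le\; r(S)\;\le\; 2\xi+4. \]
If $g\le1$, then $r(S)\le2\xi+1$.
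\end{theorem}

Thus both numbers grow linearly in $\xi$. We have not determined the leading constant of $r(S)$, nor the coefficient of $n$ in $r_e(S)$. See Remark \ref{R:Hajnal} for a partial result on the first of these.

\begin{question}
Is $r(S)=2\xi+O(1)$? Does $r_e(S_{0,n})/n$ tend to $5/2$?
\end{question}

The upper bounds in Theorem \ref{T:inj} are proved in Sections \ref{S:spheres} and \ref{S:higher}. The upper bound in Theorem \ref{T:edge} is proved for $g=0$ in Theorem \ref{T:sphere}, for $1\le g\le7$ in Theorem \ref{T:necklace}, and for $g\ge8$ in Theorem \ref{T:large}. Both lower bounds are proved in Section \ref{S:lower}, using matching theory.

Our first constructions consist of a pants decomposition, one dual for each of its curves, and some further curves that control many duals at once. They use the detectable intersections of \cite{AL}, the adjacency graphs of \cite{BM,Shackleton}, and the pentagons of \cite{Korkmaz,Luo}. Theorem \ref{T:large} needs a different idea. Apart from the curves in two end pieces, its set is the union of two pants decompositions, each of which forces the position of the other a little further along the surface.

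\medskip

\noindent{\bf Non-examples.} A rigid set need not be edge-rigid. For $n\ge6$, the rigid set $\XX$ of Theorem \ref{T:sphere} can be folded by sending $d_i$ to $p_i$ for $i\ge3$, and $z$ to the closing curve of $\{p_1,p_2\}$.

\section{Definitions}\label{S:defs}

We represent curves by geodesics in a complete hyperbolic metric, and identify a set of curves with the subcomplex it spans. Two curves {\em cross} if their intersection number is positive. They are {\em disjoint} if they are distinct and do not cross. When a map $\phi$ is understood, we write $\bar x=\phi(x)$.

Since $\C(S_{1,2})\cong\C(S_{0,5})$ and $\C(S_{2,0})\cong\C(S_{0,6})$ \cite{Luo}, we may omit $S_{1,2}$ and $S_{2,0}$ when proving upper bounds. All the sets we construct fill $S$. Their stabilizers are therefore finite in the extended mapping class group, and so in $\Aut(\C(S))$.

A {\em piece} of $S$ is a component of the surface obtained by cutting along a multicurve. Its {\em holes} are punctures of $S$ or sides of curves. Curves in a piece are understood to be non-peripheral, and a curve {\em meets} a piece if it meets the interior. An essential arc in a pair of pants is a {\em seam} if it joins two holes, and a {\em wave} if it joins a hole to itself. A wave at one hole crosses every wave at another, and every seam joining the other two.

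Let $P$ be a pants decomposition. Two of its curves are {\em neighbors} if they lie on a common pair of pants. This makes $P$ a connected graph. A curve is a {\em loop} if both its sides lie on the same pair of pants. For a connected subset $R\subset P$, let $N_R$ be the piece containing $R$ when $S$ is cut along $P\setminus R$. Thus $N_p$ is a one-holed torus if $p$ is a loop, and a four-holed sphere otherwise.

A {\em dual} of $p$ is a curve $d_p\ne p$ in $N_p$. It is {\em minimal} if it crosses $p$ once (for a loop) or twice (otherwise). Minimal duals of a loop differ by a power of the Dehn twist $T_p$. So do minimal duals of a non-loop that partition the four holes of $N_p$ in the same way. From now on a dual is chosen for each $p\in P$.

\begin{lemma}\label{L:dual}
If $q$ is a neighbor of $p$, then every curve that crosses $q$ crosses $p$ or $d_p$. The duals $d_p,d_q$ of distinct curves cross if and only if $p,q$ are neighbors.
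\end{lemma}

\begin{proof}
The curves $p,d_p$ fill $N_p$, and $q$ lies on its boundary. This proves the first statement, which applies in particular to $d_q$. If $p,q$ are not neighbors, then $N_p$ and $N_q$ have disjoint interiors.
\end{proof}

Suppose $\xi(S')=\xi(S)$, and let $\phi$ be an edge-preserving map to $\C(S')$ from a set containing $P$ and its duals. Then $\bar P$ is a pants decomposition. Say that $\phi$ {\em preserves duals} if $\bar d_p\ne\bar p$ for all $p$. In that case $\bar d_p$ is a dual of $\bar p$, and by Lemma \ref{L:dual} non-neighbors are sent to non-neighbors. Locally injective simplicial maps preserve duals, because $p$ and $d_p$ lie in the star of any other curve of $P$.

\begin{definition}
Let $R\subset P$ be connected, with $|R|\ge2$. A {\em closing curve} of $R$ is a curve disjoint from $P\setminus R$ and from every $d_p$ with $p\in R$.

We call $R$ a {\em string} if it contains no loop and no pair of pants has all three holes in $R$. A string is a path or a cycle in the graph dual to $P$. A curve $p\in R$ is {\em inner} if two holes of $N_p$ are sides of curves of $R$, and is an {\em end} otherwise. Its dual is {\em straight} if it is minimal and, when $p$ is inner, separates those two holes from the other two.
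\end{definition}

\begin{lemma}\label{L:closing}
Let $R\subset P$ be connected, with $|R|\ge2$.
\begin{enumerate}
\item Suppose $R$ has no loop. Then it has a closing curve if and only if it is a string with straight duals. The closing curve is unique and crosses every curve of $R$. In a pair of pants with two holes in $R$, it consists of seams joining them.
\item If $R$ has a closing curve and contains a loop $a$, then $d_a$ is minimal, and either $|R|=2$ or $S=S_{2,0}$.
\item If $R$ consists of a loop and its neighbor, both with minimal duals, then it has a unique closing curve.
\end{enumerate}
\end{lemma}

\begin{proof}
A closing curve $z$ lies in $N_R$ and is not in $R$, so it crosses some curve of $R$. By Lemma \ref{L:dual} it crosses all of them. Suppose that distinct non-loops $p,q\in R$ lie on a pair of pants $\Pi$. Then $d_p$ and $d_q$ contain waves in $\Pi$ at $p$ and $q$, so every arc of $z\cap\Pi$ is a seam from $p$ to $q$. In particular, the third hole of $\Pi$ is not in $R$.

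(1) We have just seen that $R$ is a string if $z$ exists. For inner $p$, an arc of $z\cap N_p$ joins the two holes in $R$ and crosses $p$ once. For an end $p$, such an arc joins a hole to itself and crosses $p$ twice. In either case $d_p$ is the only curve in $N_p$ that misses the arc, so it is straight.

Conversely, let $R$ be a string, and regard the holes of $N_R$ as punctures. If $R$ is a cycle, draw $N_R$ as a square torus. If it is a path, draw $N_R$ as a horizontal cylinder whose ends are two of the punctures. Place the remaining punctures on a horizontal line, with the curves of $R$ running vertically between them. The curves surrounding the horizontal segments between consecutive punctures are straight duals. Any other straight duals differ from these by Dehn twists about $R$ and half twists about its ends. A closing curve must miss all the segments, and there is exactly one such curve. It is horizontal on the torus, and it surrounds the union of the segments on the cylinder.

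(2) Let $\sigma\in R$ be the neighbor of $a$. In their common pair of pants, $d_a$ contains a seam joining the sides of $a$, and $d_\sigma$ contains a wave at $\sigma$. So every arc of $z$ there joins $\sigma$ to a side of $a$, and both sides occur. The arcs of $z\cap N_a$ therefore cross $a$ once, and so does $d_a$.

If $|R|\ge3$, then $\sigma$ has a neighbor $q\in R$ on its other side. If $q$ is a loop, then $S=S_{2,0}$. Otherwise $z\cap N_\sigma$ contains arcs from $q$ to both sides of $a$, and $d_\sigma$ cannot miss both.

(3) The two duals cross exactly once. They fill a one-holed torus whose complement in $N_R$ is a pair of pants, and its boundary is the only closing curve.
\end{proof}

The next lemma replaces local injectivity. Compare \cite{H1}, where edge-preserving maps of the whole graph are shown to keep Farey neighbors apart.

\begin{lemma}\label{L:pentagon}
Let $e$ be a closing curve of $\{p,q\}$, and let $\phi$ be an edge-preserving map from $P\cup\{d_p,d_q,e\}$ to $\C(S')$, where $\xi(S')=\xi(S)$. Then $\bar d_p\ne\bar p$, $\bar d_q\ne\bar q$, and $\bar p,\bar q$ are neighbors.
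\end{lemma}

\begin{proof}
If $\bar d_p=\bar p$, then $\bar p,\bar d_q,\bar e$ and the curves of $\bar P\setminus\{\bar p,\bar q\}$ are $\xi+1$ disjoint curves, which is impossible. Likewise $\bar d_q\neq\bar q$. If $\bar p,\bar q$ were not neighbors, then $\bar e$ would lie in $N_{\bar p}$ or $N_{\bar q}$, where it could not be disjoint from the dual.
\end{proof}

Call a set {\em admissible} if it consists of $P$, minimal duals, and the closing curves of some strings and of some pairs as in Lemma \ref{L:closing}(3), and if each $p\in P$ is one of the following:
\begin{enumerate}
\item[(i)] an inner curve of one of these strings;
\item[(ii)] the loop of one of these pairs;
\item[(iii)] an end of one of these strings, bounding a twice-punctured disk or a one-holed torus.
\end{enumerate}

\begin{lemma}\label{L:admissible}
Let $\XX$ be admissible, and let $\phi:\XX\to\C(S')$ be an edge-preserving map that preserves duals. If a homeomorphism $h:S\to S'$ agrees with $\phi$ on $P$, then $\phi$ is induced by $h\circ f$ for some orientation-preserving $f:S\to S$.
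\end{lemma}

\begin{proof}
We may assume that $\phi$ fixes $P$. By Lemma \ref{L:closing}, every $\bar d_p$ is minimal, and in case (i) it partitions the holes of $N_p$ as $d_p$ does. In case (iii) we can arrange the same, using a half twist in the disk, or $(T_aT_{d_a})^3$ in the torus with loop $a$. These maps preserve each curve of $P$ and exchange two holes of $N_p$. After Dehn twists about $P$, the map $\phi$ fixes all duals. It then fixes the closing curves, by uniqueness.
\end{proof}

\section{Spheres and tori}\label{S:spheres}

Let $S=S_{0,n}$ with $n\ge5$. Choose a pants decomposition $P$ that is a path $p_1,\dots,p_\xi$, with straight duals $d_i$ and closing curve $z$. These $2\xi+1$ curves form an admissible set $\XX$. Cover $P$ by $\lceil\xi/2\rceil$ pairs of neighbors, and add their closing curves to obtain an admissible set $\XX^+$.

\begin{theorem}\label{T:sphere}
The set $\XX$ is rigid. The set $\XX^+$, which has at most $\lceil5\xi/2\rceil+1$ curves, is edge-rigid. If $\xi(S')=\xi\ge4$, every edge-preserving map $\XX^+\to\C(S')$ is induced by a homeomorphism.
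\end{theorem}

\begin{proof}
Each map in question preserves duals, by local injectivity or by Lemma \ref{L:pentagon}. So $\bar z$ is a closing curve of $\bar P$. There is no loop in $\bar P$, either because the target is a sphere or by Lemma \ref{L:closing}(2). Hence $\bar P$ is a string. Since non-neighbors go to non-neighbors, it is the path $\bar p_1,\dots,\bar p_\xi$. Now apply Lemma \ref{L:admissible}.
\end{proof}

Next let $S=S_{1,n}$ with $n\ge3$. Let $\XX$ consist of a pants decomposition $P$ that is a cycle, straight duals, and the closing curve. This is again an admissible set of $2\xi+1$ curves.

\begin{theorem}\label{T:torus}
The set $\XX\subset\C(S_{1,n})$ is rigid.
\end{theorem}

\begin{proof}
Under a locally injective simplicial map, $\bar P$ has a closing curve. By Lemma \ref{L:closing} it has no loop and is a string. As $S$ has genus one, it is a cycle. Non-neighbors go to non-neighbors, so the cyclic order is preserved up to reversal, and Lemma \ref{L:admissible} applies.
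\end{proof}

\begin{remark}
The rigid set of \cite{AL} for $S_{0,n}$ is a homologically non-trivial sphere \cite{BBM}. In contrast, the set $\XX$ of Theorem \ref{T:sphere} is contractible when $n\equiv1\pmod3$. Indeed, deleting a vertex whose link is a cone preserves homotopy type. From $\XX\setminus\{z\}$ we may delete $d_2$, whose link is a cone with apex $p_1$, and this leaves a cone with apex $p_2$. From the link of $z$ we may delete $d_3,d_6,\dots,d_{\xi-1}$ in turn, using the apexes $d_1,d_4,\dots$, and this leaves a cone with apex $d_\xi$. So both are contractible, and hence so is $\XX$.
\end{remark}

\section{Surfaces of higher genus}\label{S:higher}

Let $g\ge2$ and $m=g-2+n\ge1$. Cut $S$ along separating curves $\sigma_0,\dots,\sigma_m$ into a row of pieces $W_0,\dots,W_{m+1}$, as follows. The pieces $W_0$ and $W_{m+1}$ are one-holed tori, containing curves $a$ and $a'$. For $1\le j\le g-2$, the piece $W_j$ is a two-holed torus, containing a pair of curves $b_j^+,b_j^-$ that together separate $\sigma_{j-1}$ from $\sigma_j$. The other $n$ pieces are once-punctured annuli. All these curves form a pants decomposition $P$. Consider the paths
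\begin{align*}
R^+&=(\sigma_0,b_1^+,\sigma_1,\dots,b_{g-2}^+,\sigma_{g-2},\sigma_{g-1},\dots,\sigma_m),\\
R^-&=(\sigma_0,b_1^-,\sigma_1,\dots,b_{g-2}^-,\sigma_{g-2}),
\end{align*}
omitting $R^-$ if $g=2$.

Choose minimal duals that are straight for both paths. This is possible because the only curves inner in both are the $\sigma_j$ with $0<j<g-2$, and both paths ask that the dual separate $b_j^+,b_{j+1}^+$ from $b_j^-,b_{j+1}^-$. Let $\XX$ consist of $P$, its duals, and the closing curves of $R^+$, $R^-$, $\{a,\sigma_0\}$ and $\{\sigma_m,a'\}$. It is admissible and has at most $2\xi+4$ curves.

\begin{theorem}\label{T:higher}
The set $\XX$ is rigid.
\end{theorem}

\begin{proof}
Let $\phi$ be locally injective and simplicial. No curve of $P$ to the left of $\sigma_j$ is a neighbor of one to its right, and the same holds for their images. Since $\bar P$ is connected, $\bar\sigma_j$ has a neighbor of each kind. It therefore separates $S$, with one kind on each side. So the $\bar\sigma_j$ cut $S$ into a row of pieces $W_j'$, where $W_j'$ contains the images of the curves of $P$ in $W_j$.

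In particular $\xi(W_j')=\xi(W_j)$. Exactly $g$ of these pieces have positive complexity, and each has genus at most one. Their genera sum to $g$, so $W_j'\cong W_j$ for all $j$. For $1\le j\le g-2$, the curves $\bar\sigma_{j-1},\bar\sigma_j$ are not neighbors, so $\bar b_j^+$ and $\bar b_j^-$ both join the two pairs of pants of $W_j'$. Hence a homeomorphism agrees with $\phi$ on $P$, and Lemma \ref{L:admissible} applies.
\end{proof}

\section{Necklaces}\label{S:necklaces}

Let $g\ge1$ and $k=2g-2+n\ge3$. Start with a square torus with holes $x_1,\dots,x_k$ on a horizontal line, and vertical curves $p_i$ between $x_{i-1}$ and $x_i$, with indices modulo $k$. For $g-1$ pairwise non-consecutive values of $i$, glue $x_{i-1}$ to $x_i$ to form a curve $b_i$. We call this description of $S$ a {\em necklace}.

The $p_i$ and $b_i$ form a pants decomposition $P$. Choose duals that are straight for the cycle $R=\{p_1,\dots,p_k\}$ and for the cycles $\{p_i,b_i\}$. These conditions agree on $p_i$, whose dual surrounds $x_{i-1}$ and $x_i$. Let $\YY(S)$ consist of $P$, its duals, the closing curve $z$ of $R$, and the closing curves of all $k+3(g-1)$ pairs of neighbors. This set is admissible, and
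\[ |\YY(S)|\le 2\xi+1+k+3(g-1)=11g+3n-10. \]
For $g\le7$ this is within the bound of Theorem \ref{T:edge}.

\begin{theorem}\label{T:necklace}
If $\xi(S')=\xi(S)$, then every edge-preserving map $\YY(S)\to\C(S')$ is induced by a homeomorphism $S\to S'$, which may be chosen to preserve or to reverse given orientations.
\end{theorem}

\begin{proof}
By Lemma \ref{L:pentagon}, the map preserves duals and neighbors. Each $\bar p_i$ has two neighbors in $\bar R$, so it is not a loop. By Lemma \ref{L:closing}, $\bar R$ is a string, and hence is the cycle $\bar p_1,\dots,\bar p_k$. Each $\bar b_i$ has three neighbors in $\bar R$, so it joins two different pairs of pants of this cycle.

Let $e$ be the closing curve of $\{p_i,b_i\}$. It lies in the closure of $N_{p_i}$, where its arcs and those of $z$ are on opposite sides of $d_{p_i}$. So $e$ and $z$ are disjoint. If $\{\bar p_i,\bar b_i\}$ were a path, then $\bar e$ would contain a wave at $\bar b_i$ in a pair of pants of the cycle. There $\bar z$ contains a seam joining the other two holes, so $\bar e$ would cross $\bar z$. Hence $\{\bar p_i,\bar b_i\}$ is a cycle.

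The map therefore induces an isomorphism of the graphs dual to $P$ and $\bar P$. This is realized by homeomorphisms of both orientations, and Lemma \ref{L:admissible} applies.
\end{proof}

\section{Surfaces of large genus}\label{S:large}

Let $g\ge8$, and write $g=3+g'+2m$ with $g'\in\{3,4\}$ and $m\ge1$. We build $S$ from two necklaces joined by a row of six-holed spheres.

\subsection{The construction}

Let $L$ be a round sphere with holes $w_s$, $s\in\mathbb Z/6$, evenly spaced on the equator. Call the even holes {\em left} and the odd holes {\em right}. Let $\alpha_s^+$ and $\alpha_s^-$ be the arcs from $w_{s-1}$ to $w_{s+1}$ in the northern and southern hemispheres. Among these twelve arcs, $\alpha_s^\epsilon$ crosses only $\alpha_{s\pm1}^\epsilon$. Call an arc left or right according to the holes it joins. The six left arcs cut $L$ into a northern hexagon, a southern hexagon, and an annulus around each right hole.

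Let $y_s^\epsilon$ be the curve surrounding $\alpha_s^\epsilon$ and its two holes. The nine curves that cross the equator twice, and surround two or three consecutive holes, are called {\em round}.

Take copies $L_0,\dots,L_m$ of $L$. For odd $s$, glue the hole $w_s$ of $L_{j-1}$ to the hole $w_{s+1}$ of $L_j$ by the rotation of $L$. Let $V_j$ be the set of three gluing curves, and put $\Theta_j=L_{j-1}\cup L_j$, for $1\le j\le m$. For each even $s$, join arcs to form a {\em family} of three disjoint curves in $\Theta_j$, listed from north to south:
\[
\begin{array}{c|ccc}
 & c^1 & c^2 & c^3\\ \hline
\text{arc in }L_{j-1} & \alpha_s^+ & \alpha_s^- & \alpha_s^-\\
\text{arc in }L_j & \alpha_{s+1}^+ & \alpha_{s+1}^+ & \alpha_{s+1}^-
\end{array}
\]
The three families form a pants decomposition $C_j$ of $\Theta_j$. Indeed, the three curves $c^1$ bound a pair of pants, as do the three curves $c^3$. In each family, $c^1$ and $c^2$ bound a pair of pants with a left hole of $L_{j-1}$, while $c^2$ and $c^3$ bound one with a right hole of $L_j$.

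Let $\Theta_0$ be a necklace of genus $3$ with $3$ holes, and $\Theta_{m+1}$ a necklace of genus $g'$ with $n+3$ holes. In both, glue $x_2$ to $x_3$ and $x_5$ to $x_6$, and leave $x_1,x_4,x_7$ unglued. Let $\omega$ be the closing curve of the path $p_2,\dots,p_7$, which surrounds $x_1,\dots,x_7$. Then
\[ x_1,\quad d_{p_3},\quad x_4,\quad d_{p_6},\quad x_7,\quad \omega \]
are the holes of a copy of $L$ with horizontal equator, whose round curves are closing curves of subpaths. In $\Theta_0$, identify this copy with $L_0$ so that $x_1,x_4,x_7$ are the right holes. In $\Theta_{m+1}$, identify it with $L_m$ so that they are the left holes. The union of all the $\Theta_j$ is $S$. Note that all its punctures lie in $\Theta_{m+1}$.

In $\Theta_0$, let $V_0$ consist of $d_{p_3},d_{p_6},\omega$ and the pants curves of the necklace other than $p_2,\dots,p_7$. Adding three disjoint round curves of $L_0$ gives a pants decomposition $C_0$ of $\Theta_0$. Define $V_{m+1}$ and $C_{m+1}$ in the same way. We obtain two pants decompositions of $S$, according to the parity of $j$:
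\[ P_j=\bigcup_{i\equiv j\ (2)}C_i\ \cup\bigcup_{i\not\equiv j\ (2)}V_i. \]

Let $\XX$ consist of $\YY(\Theta_0)$, $\YY(\Theta_{m+1})$, the sets $C_j\cup V_j$ for $1\le j\le m$, and $22$ curves in each necklace: $\omega$, the round curves and the $y_s^\epsilon$. Then
\[ |\XX|\le 32+(11g'+3n-1)+12m+44=6g+3n+5g'+57\le6g+3n+77. \]

\begin{theorem}\label{T:large}
If $\xi(S')=\xi(S)$, then every edge-preserving map $\phi:\XX\to\C(S')$ is induced by a homeomorphism $S\to S'$.
\end{theorem}

\subsection{Two lemmas}

Fix such a map $\phi$. We first deal with the two necklaces. The curves $y_s^\epsilon$ are also used in \cite[Section 4]{AL2}, to enlarge a rigid set.

\begin{lemma}\label{L:ends}
For $j\in\{0,m+1\}$ there is a homeomorphism $h_j$ from $\Theta_j$ onto a piece of $S'$ cut along $\bar P_j\setminus\bar C_j$, which agrees with $\phi$ on the curves of $\XX$ in $\Theta_j$.
\end{lemma}

\begin{proof}
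We treat $j=0$; the other case is the same. By Lemma \ref{L:pentagon}, the pants curves of the necklace have connected image. So just one piece of $S'$ cut along $\bar P_0\setminus\bar C_0$ has positive complexity. Theorem \ref{T:necklace} gives a homeomorphism $h_0$ onto this piece that agrees with $\phi$ on $\YY(\Theta_0)$. By uniqueness of closing curves, it also agrees with $\phi$ on $\omega$ and the round curves. Identify $L_0$ with its image, and regard its holes as punctures.

The curves $y_s^\epsilon$ form two sequences $(y_s)_{s\in\mathbb Z/6}$ with alternating signs. In each, consecutive curves are disjoint. Fix one sequence, and let $\Delta_s$ be the round disk containing $w_{s-1},w_s,w_{s+1}$. Then $\bar y_s$ lies in $\Delta_s$, so it surrounds an arc $\beta_s$ joining two of these punctures. The arcs $\beta_s,\beta_{s+1}$ are disjoint and have four distinct endpoints. As this holds for all $s$, the arc $\beta_s$ joins $w_{s-1}$ to $w_{s+1}$.

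Both $\beta_{s-1}$ and $\beta_{s+1}$ thus begin with an arc from $w_s$ to $\partial\Delta_s$ that misses $\beta_s$. There is only one such arc $\delta$ up to isotopy. Since $\beta_{s\pm1}\subset\Delta_{s\pm1}$, it misses both equatorial arcs from $w_{s\mp1}$ to $\partial\Delta_s$. So $\delta$ runs due north or due south, and $\beta_s$ is $\alpha_s^-$ or $\alpha_s^+$. The signs must alternate. Hence $\phi$ takes each of the two sequences to one of the two sequences.

Every curve of $P_1$ is disjoint from $y_1^+$ or from $y_1^-$. As $\bar P_1$ is a pants decomposition, it follows that $\bar y_1^+\ne\bar y_1^-$. So $\phi$ fixes both sequences or exchanges them. In the second case, choose $h_0$ with the opposite orientation. The two choices agree on round curves, so on $L_0$ they differ by the reflection in the equator.
\end{proof}

Now let $M$ be a piece of $S'$ with three holes $w_0,w_2,w_4$ that are sides of curves of a pants decomposition $Q$. Let $H^+,H^-\subset M$ be geodesic hexagons with disjoint interiors, each with alternate sides on $w_0,w_2,w_4$. Say that a curve of $Q$ {\em cuts the corner} $(s,\epsilon)$ if one of its arcs in $H^\epsilon$ separates the side on $w_s$ from the sides on the other two holes.

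\begin{lemma}\label{L:corner}
If no curve of $Q$ cuts two different corners, then either all six corners are cut or $M$ is a pair of pants.
\end{lemma}

\begin{proof}
The central region of $H^\epsilon\setminus Q$ lies in a pair of pants $\Pi^\epsilon$ of $Q$. For each $s$, this region touches a curve cutting $(s,\epsilon)$ if there is one, and touches $w_s$ otherwise. These are three distinct holes of $\Pi^\epsilon$, so they are all of its holes.

Suppose that $(s,+)$, say, is not cut, so that $w_s$ is a hole of $\Pi^+$. If $(s,-)$ were cut, the cutting curve nearest to $w_s$ would give a fourth hole of $\Pi^+$. So it is not cut, and $\Pi^-=\Pi^+$. No curve cuts corners of both hexagons, so the holes of this pair of pants are $w_0,w_2,w_4$. It is therefore equal to $M$.
\end{proof}

\subsection{Proof of Theorem \ref{T:large}}

We prove the following by induction, for $0\le j<m$.
\begin{enumerate}
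\item[(a)] There is a homeomorphism $h_j$ from $\Theta_j$ onto a piece of $S'$ cut along $\bar P_j\setminus\bar C_j$. It agrees with $\phi$ on $C_j\cup V_j$, and with $h_{j-1}$ on $L_{j-1}$ if $j>0$.
\item[(b)] Every curve of $\bar P_{j+1}$ that meets $h_j(L_j)$ belongs to $\bar C_{j+1}$.
\end{enumerate}
For $j=0$, (a) is Lemma \ref{L:ends}. Part (b) follows because the curves of $P_1\setminus C_1$ are disjoint from the round curves, which fill $L_0$. Now let $1\le j\le m$, and assume (a) and (b) for smaller indices. Put $M=h_{j-1}(L_{j-1})$ and identify it with $L$. Its left holes belong to $\bar V_{j-1}\subset\bar P_j$.

\medskip

\noindent{\bf Step 1.} {\em The intersection $\bar P_j\cap M$ consists of copies of the six right arcs, and all six occur.}

\smallskip

Let $c\in C_j$ contain the arc $\alpha_s^\epsilon$ of $L_{j-1}$. If $c$ misses a left arc, then it is disjoint from the curves of $C_{j-1}$ containing that arc (for $j=1$, from the curve $y$ surrounding it). So $\bar c$ misses that arc too. Hence $\bar c\cap M$ lies in the union of the hexagon of sign $\epsilon$ and the annuli around $w_{s\pm1}$, and $\bar c$ can cut only the corner $(s,\epsilon)$. By (b) and Lemma \ref{L:corner}, all six corners are cut.

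The union just described is a disk with two holes $w_{s\pm1}$. So each component of $\bar c\cap M$ is a copy of $\alpha_s^\epsilon$, an arc from one of these holes around the other, or the curve $y_s^\epsilon$. A component of the second or third kind surrounds a right hole $w$. It then crosses every possible component for the other corner of sign $\epsilon$ whose disk contains $w$. Since that corner is cut, only the first kind occurs.

\medskip

\noindent{\bf Step 2.} {\em Each curve of $\bar C_j$ has at most one arc in $M$.}

\smallskip

The arcs cut $M$ into two hexagons, three annuli around the left holes, and rectangles. Each hexagon or annulus touches three distinct curves of $\bar P_j$, which are therefore the holes of the pair of pants containing it. This gives five distinct pairs of pants. In each of them, any two holes are joined by an arc through the interior of $M$, so no arc of $\partial M$ in it is a wave.

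None of the five contains a rectangle. Indeed, none has both $\bar c^2$ and $\bar c^3$ of one family as holes, so a rectangle in it would run between two arcs of one curve, and its sides on $\partial M$ would be waves. Thus each of the five meets $M$ in a single region, and each curve of $\bar C_j$ on its boundary has exactly one arc in $M$. In each family, this applies to $\bar c^1$ and to the curves containing the first and last southern arcs. Only $\bar c^2$ and $\bar c^3$ have southern arcs, so Step 2 follows.

\medskip

In each family, then, $\bar c^1$ and at least one other curve meet $M$. Call the family {\em complete} if all three do, and {\em standard} if moreover their order from north to south is $\bar c^1,\bar c^2,\bar c^3$. A complete family gives one more pair of pants, which meets $M$ in the rectangle between $\bar c^2$ and $\bar c^3$.

Let $Z$ be the union of all these pairs of pants, glued along the curves that meet $M$. Within its pair of pants, the complement of a hexagon is a hexagon, that of an annulus is a rectangle, and that of a rectangle is an annulus around the third hole. These complements form a piece $M'$, glued to $M$ along the right holes of $M$. So $Z$ is a copy of $\Theta_j$, with two possible changes:
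\begin{itemize}
\item in a complete family that is not standard, $c^2$ and $c^3$ exchange names;
\item in an incomplete family, the right hole of $L_j$ between $c^2$ and $c^3$ is filled in, and these two curves are replaced by one.
\end{itemize}
After an isotopy of $h_{j-1}$ in $L_{j-1}$, fixed near the left holes, its restriction to $L_{j-1}$ extends region by region to a homeomorphism $h_j$ from this modified $\Theta_j$ onto $Z$. We label the holes and hexagons of $M'$ as in $L_j$.

\medskip

\noindent{\bf Step 3.} {\em If $j<m$, then all families are standard, and} (a) {\em and} (b) {\em hold.}

\smallskip

The left holes of $M'$ are holes of $h_{j-1}(\Theta_{j-1})$, so they belong to $\bar P_{j+1}\setminus\bar C_{j-1}$. A curve of $\bar P_{j+1}$ that meets $M'$ must therefore cross $\bar C_j$ inside $M'$. Hence it comes from $C_{j-1}\cup V_j\cup C_{j+1}$.

It cannot come from $C_{j-1}$, because all crossings of $\bar C_{j-1}$ with $\bar C_j$ lie in $M$. For $j=1$, this holds since the curves of $C_0$ that cross $C_1$ lie in $L_0$. For $j\ge2$, it holds since $\bar C_j$ misses $h_{j-2}(\Theta_{j-2})$, by (a).

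Fix an even $s$. Let $v\in V_j$ be the hole $w_s$ of $L_j$, and let $e^1,e^2,e^3$ be the family of $C_{j+1}$ containing the arcs $\alpha_s^\pm$ of $L_j$. Two families of $C_j$ cross $v$, and we call them {\em near}. The third is disjoint from $v,e^1,e^2,e^3$. Cutting $M'$ along its image, we see that $\bar v,\bar e^1,\bar e^2,\bar e^3$ can meet $M'$ only in a disk $\Omega$, whose holes are $w_s$ and those of $w_{s\pm1}$ that have not been filled in. In particular, they can cut only the corners $(s,\pm)$. If neither near family is complete, then $\Omega$ is an annulus and none of the four curves meets $M'$.

Suppose that a near family is complete. The hole $w_s$ of $M'$ crosses its curves $\bar c^1$ and $\bar c^3$, and also crosses the other near family. No curve of $C_{j+1}$ crosses both $c^1$ and $c^3$, so this hole is $\bar v$. The curves $\bar e^2,\bar e^3$ miss the northern hexagon, because they are disjoint from all three curves $\bar c^1$.

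The curve $\bar e^1$ is disjoint from all three curves $\bar c^3$. Cutting $\Omega$ along the curve $\bar c^3$ of the complete family leaves a disk whose holes are among $w_{s\pm1}$. So if $\bar e^1$ meets $M'$, both near families are complete. Their two curves $\bar c^3$ then cut $\Omega$ into a northern and a southern disk, and $\bar e^1$ can meet only a disk that contains both holes $w_{s\pm1}$. Thus $\bar e^1$ cuts at most one corner. If it cuts $(s,+)$, then both near families are standard.

Lemma \ref{L:corner} now applies to $M'$ and $\bar P_{j+1}$. Suppose $M'$ is a pair of pants. Then $h_0,\dots,h_j$ define a local homeomorphism to $S'$ from a closed surface of genus $3+2j<g$. It is a covering, so $\xi(S')<\xi(S)$, a contradiction. Hence every corner $(s,+)$ is cut, and all families are standard. We have also seen that $h_j$ then agrees with $\phi$ on $V_j$, and that (b) holds. This completes the induction.

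\medskip

\noindent{\bf Step 4.} {\em The case $j=m$.}

\smallskip

Steps 1 and 2 also apply to $h_{m+1}(L_m)$, exchanging left with right and north with south. They show that the three curves $\bar c^3$ bound a pair of pants. They also show that, in each family, $\bar c^3$ and another member bound a pair of pants with a curve of $\bar V_{m+1}$. One of these two members meets $M$, so this pair of pants lies in $Z$. It is not one of the five found in Step 2, whose holes are in $\bar C_m\cup\bar V_{m-1}$. So each family is complete. Since the curves $\bar c^3$ bound a pair of pants, each is standard.

The piece $h_{m+1}(L_m)$ lies in $Z$ and is filled by the images of its round curves. As in Step 1, these images miss the left arcs and left holes of $M$, so they miss $M$. Thus $h_{m+1}(L_m)\subset M'$. Both are six-holed spheres, so they are equal. The maps $h_m$ and $h_{m+1}$ take the left arcs of $L_m$ to the same arcs, so after an isotopy they agree on $L_m$.

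The three curves $h_m(V_m)$ bound both $h_{m-1}(\Theta_{m-1})$ and $h_{m+1}(\Theta_{m+1})$. They therefore belong to $\bar P_{m+1}$ but not to $\bar C_{m\pm1}$. As they cross $\bar C_m$, they belong to $\bar V_m$, and each is identified by the two families it crosses. So $h_m$ agrees with $\phi$ on $V_m$.

\medskip

The maps $h_j$ now define a local homeomorphism $h:S\to S'$ that agrees with $\phi$ on $\XX$. It takes the pairs of pants of $P_{m+1}$ onto pairs of pants of $\bar P_{m+1}$, and it is a bijection on sides of curves. Every pair of pants of $\bar P_{m+1}$ has such a side, so $h$ is onto. Two distinct pairs of pants with the same image would both have to contain a puncture of $S$. They would then both lie in $\Theta_{m+1}$, where $h$ is injective. So $h$ is a bijection, and hence a homeomorphism. \qed

\section{Lower bounds}\label{S:lower}

A rigid set does not lie in the star of a vertex, since the Dehn twist about that vertex would fix it pointwise. Neither does its image under an automorphism. So the lower bounds in Theorems \ref{T:edge} and \ref{T:inj} follow from:

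\begin{theorem}\label{T:lower}
Let $\XX$ be a set of curves on $S$.
\begin{enumerate}
\item If $|\XX|\le2\xi$, there is an edge-preserving map from $\XX$ into the star of a vertex of $\C(S)$.
\item If $|\XX|\le\xi+(\xi+1)/2$, there is such a map that is injective.
\end{enumerate}
\end{theorem}

For a finite set $A$ of curves, let $\Gamma(A)$ be the graph on $A$ in which crossing curves are joined. If $\Gamma(A)$ is connected and $|A|\ge2$, let $\xi(A)$ be the complexity of the subsurface filled by $A$. For a single curve put $\xi(A)=1$, and in general sum over the components of $\Gamma(A)$. Different components fill disjoint subsurfaces, so $\xi(A')\le\xi(A)\le\xi(S)$ whenever $A'\subset A$. Call $A$ {\em dense} if $\Gamma(A)$ is connected and $|A|>2\xi(A)$.

We use Hall's marriage theorem and two other standard results.
\begin{itemize}
\item (Gallai--Edmonds; see \cite[Theorem 2.2.3]{Diestel}.) Every finite graph $\Gamma$ has a vertex set $T$ whose vertices can be matched to distinct components of $\Gamma-T$, and such that each of these components has a perfect matching after any one vertex is deleted.
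\item (Mendelsohn--Dulmage \cite{MD}.) In a bipartite graph, if a set of vertices on one side and a set on the other can each be covered by a matching, then one matching covers both.
\end{itemize}
The next lemma is modeled on Gallai's theorem \cite{Gallai} that a $k$-critical graph with connected complement has at least $2k-1$ vertices.

\begin{lemma}\label{L:partition}
Every finite set $A$ of curves can be partitioned into $s$ single curves, $u$ crossing pairs, and dense sets $D_i$ with no crossings between different $D_i$, so that
\[ s+u+\sum_i\xi(D_i)\le\xi(A). \]
\end{lemma}

\begin{proof}
We use induction on $|A|$. We may assume that $\Gamma=\Gamma(A)$ is connected and that $|A|\le2\xi(A)$. Take $T$ as above. Each component $K$ of $\Gamma-T$ has odd size. So it is either dense or {\em sparse}, meaning that $(|K|+1)/2\le\xi(K)$. If $T$ is empty, then $A$ is sparse, and we split it into pairs and one single curve. Otherwise every component is joined to $T$. For a collection $\mathcal K$ of components, let $T(\mathcal K)$ be the set of vertices of $T$ joined to one of them.

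Suppose that some nonempty collection $\mathcal K$ of sparse components has $|T(\mathcal K)|\le|\mathcal K|$, and choose a minimal one. Then equality holds, and Hall's theorem matches $\mathcal K$ with $T(\mathcal K)$. So these components and $T(\mathcal K)$ together split into
\[ \sum_{K\in\mathcal K}(|K|+1)/2\le\sum_{K\in\mathcal K}\xi(K) \]
crossing pairs. The set $A'$ of remaining curves crosses no member of $\mathcal K$, so $\xi(A')+\sum_{K\in\mathcal K}\xi(K)\le\xi(A)$. Apply the induction hypothesis to $A'$.

If there is no such collection, Hall's theorem matches the sparse components into $T$. By the Mendelsohn--Dulmage theorem, some matching between $T$ and the components covers $T$ and all sparse components. Take the uncovered components as the $D_i$. The rest of $A$ splits into $u$ crossing pairs, and $u+\sum\xi(D_i)\le|A|/2\le\xi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}]
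Partition $\XX$ as in Lemma \ref{L:partition}. Let $F_i$ be the subsurface filled by $D_i$, with genus $g_i$ and complexity $\xi_i$.

(1) Since $|\XX|\le2\xi$ and the $D_i$ are dense, $\sum\xi_i<\xi$. There is a multicurve with $\xi-\sum\xi_i\ge s+u$ components that misses the interiors of the $F_i$. Fix the curves of each $D_i$, and send each single curve and each pair to its own component. This map is edge-preserving, and its image lies in the star of any component.

(2) Split pairs into single curves, one at a time, until $u=0$ or $s+u+\sum\xi_i=\xi$. If $u=0$, the map in (1) is injective. Otherwise $|\XX|\ge\xi+u+\sum(\xi_i+1)$, so
\begin{equation}\label{E:room}
u+\sum(\xi_i+1)\le(\xi+1)/2.
\end{equation}
In particular $s\ge1$. Put $\gamma=g-\sum g_i\ge0$ and $\kappa=|\chi(S)|-\sum|\chi(F_i)|$. We have $\xi+1=g+|\chi(S)|$, and similarly for each $F_i$, and also $g\le|\chi(S)|$. So \eqref{E:room} gives $2u\le\gamma+\kappa$ and $u\le\kappa$.

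Take $u$ surfaces of complexity one, of which $\min(u,\gamma)$ are one-holed tori and the rest are four-holed spheres. Their total $|\chi|$ is $\max(u,2u-\gamma)\le\kappa$. Add copies of the $F_i$, and enough pairs of pants to bring the total Euler characteristic to $\chi(S)$. If this gives $k$ surfaces of total genus $g_0\le g$, then they have
\[ 2(k-1)+2(g-g_0)+n \]
holes in all, and each has at least one. We can therefore glue them in the pattern of a tree, and then glue $g-g_0$ further pairs of holes. The result is $S$, and the number of gluing curves is $\xi-u-\sum\xi_i=s$.

Send each $D_i$ to its copy, each pair to two curves in its own surface of complexity one, and the single curves to the gluing curves. This map is injective and edge-preserving, and its image lies in the star of any gluing curve.
\end{proof}

\begin{remark}\label{R:Hajnal}
Suppose that $\XX$ contains a pants decomposition, and that no curve belongs to all the pants decompositions in $\XX$. This holds whenever each curve of some pants decomposition has a detectable intersection in the sense of \cite{AL}. A pants decomposition in $\XX$ uses at most one curve from each pair in Lemma \ref{L:partition}, and at most $\xi(D_i)$ from $D_i$. So $s+u+\sum\xi(D_i)=\xi$, and it contains every single curve. Hence $s=0$ and $|\XX|\ge2\xi$; this also follows from a lemma of Hajnal \cite{Hajnal}. Among rigid sets of this kind, the bound $2\xi+4$ is therefore within four curves of optimal.
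\end{remark}

\end{document}
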